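\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\GAP}{\mathrm{GAP}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\vol}{\mathrm{vol}\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Perturbed Gradient Ascent with Anchor Search:\\ Last-Iterate Convergence at Rate $(t\ln t)^{-2}$ in Monotone Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks how fast day-to-day play can approach a Nash equilibrium of a smooth monotone game when each player observes only her own exact payoff gradient. The best known worst-case rate is $\mathcal{O}(1/t)$, but the matching lower bounds use games whose dimension grows with $t$. We give an uncoupled payoff-perturbed algorithm whose expected gap at every round $t$ is $\mathcal{O}((t\ln t)^{-2})$, with a constant polynomial in the dimension. On every run, its gap is $\mathcal{O}((t\ln t)^{-1})$ and its dynamic regret is bounded independently of the horizon. Both convergence rates are optimal up to powers of $\ln\ln t$, already in dimensions three and four respectively, and even among centralized algorithms.
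\end{abstract}

\section{Introduction}
Monotone games include concave-convex games, zero-sum polymatrix games and linear Cournot competition. A central goal of online learning in these games is \emph{last-iterate convergence}: the profile $\pi^t$ actually played at round $t$ should be close to equilibrium.

Payoff perturbation achieves this by pulling each player toward an anchoring strategy that is updated from time to time. With exact gradients and a known horizon $T$, Gradient Ascent with Boosting Payoff Perturbation (GABP) has gap $\mathcal{O}(\ln T/t)$ at all rounds $t\le T$ \citep[Theorem 4.1]{abe25}. The best known worst-case bound is $\mathcal{O}(1/t)$, attained by Accelerated Optimistic Gradient (AOG) \citep{cai23}. The lower bounds of \citet{ouyang21} and \citet{yoon21} match this rate, but their hard instances have dimension at least proportional to $t$. They do not determine the rate when a game of a given size is played for a long time.

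In fixed dimension, cutting-plane methods compute equilibria at a geometric rate. Two obstacles separate them from learning dynamics. They need the gradients of all players, and they query points far from equilibrium, whereas in a game every query is a played profile. We show that the first obstacle can be removed and determine the cost of the second.

We make three contributions (Table~\ref{tab}). First, we propose \emph{Gradient Ascent with Anchor Search} (GAAS). It is uncoupled and needs neither a horizon nor shared randomness. In every smooth monotone game of total dimension $d$, it satisfies
\[
\|\GAP(\pi^t)\|_{L^p}\le \frac{\mathrm{poly}(d)\,LD^2}{(t\ln t)^{1+1/p}}\qquad\text{for all }t\ge2\text{ and }p\in[1,\infty],
\]
where $L$ is the smoothness constant and $D$ the diameter. Second, we prove that for $d\ge4$ and every $p$, neither the power of $t$ nor the power of $\ln t$ can be improved. In particular, geometric last-iterate convergence is impossible, and randomization squares the optimal rate. Third, we show that the dynamic regret of GAAS is bounded.

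These results concern the gap function under full feedback. The polynomial in $d$ is large, so the dimension-free bounds remain better at short horizons. Our expected bound overtakes them after $\mathrm{poly}(d)$ rounds, and our pathwise bound after $\exp(\mathrm{poly}(d))$ rounds.

\begin{table}[h]
\centering
\begin{tabular}{lccc}\hline
Algorithm & Expected gap & Gap on every run & Dynamic regret\\ \hline
GABP \citep{abe25} & $\ln T/t$ & $\ln T/t$ & $(\ln T)^2$\\
AOG \citep{cai23} & $1/t$ & $1/t$ & $\ln T$\\
GAAS & $1/(t\ln t)^2$ & $1/(t\ln t)$ & $1$\\ \hline
\end{tabular}
\caption{Rates under full feedback. The last row hides a factor $\mathrm{poly}(d)$.}\label{tab}
\end{table}

\section{Preliminaries}
\paragraph{Monotone games.}
Player $i\in[N]$ has a compact convex strategy set $\X_i\subset\R^{d_i}$ and a differentiable payoff $v_i$ on $\X=\prod_i\X_i$. Put $d=\sum_id_i$, and let $D>0$ bound the diameter of $\X$. The operator $V=(V_i)_i=(\nabla_{\pi_i}v_i)_i$ satisfies, for some $L>0$ and all $\pi,\pi'\in\X$,
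\[
\ip{V(\pi)-V(\pi')}{\pi-\pi'}\le0,\qquad \|V(\pi)-V(\pi')\|\le L\|\pi-\pi'\|.
\]
Vector norms are Euclidean. For $S\subset[N]$, a subscript $S$ selects the components of the players in $S$.

\paragraph{Nash equilibrium and gap function.}
We measure a profile by $\GAP(\pi)=\max_{\tilde\pi\in\X}\ip{V(\pi)}{\tilde\pi-\pi}$, which vanishes exactly at Nash equilibria. Monotonicity makes $v_i$ concave in $\pi_i$, so no player can gain more than $\GAP(\pi)$ by deviating.

\paragraph{Problem setting.}
At round $t$, player $i$ plays $\pi_i^t\in\X_i$ and observes $V_i(\pi^t)$. She sees neither the strategies nor the feedback of the others. She knows her index $i$, her set $\X_i$ and the numbers $L,D,N,d_1,\dots,d_N$, and she may randomize privately.

\paragraph{Ellipsoid updates.}
A \emph{cut at $x$} is a nonzero vector $g$. It \emph{keeps} a set if that set lies in $\{z:\ip{g}{z-x}\le0\}$. We use the shallow-cut update of Yudin and Nemirovskii \citep[see][Section 3.3]{gls88}.

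\begin{lemma}\label{lem:ell}
Let $E\subset\R^m$ be an ellipsoid with center $o$, and let $g$ be a cut at a point of $o+(E-o)/(2m)$. The part of $E$ kept by $g$ lies in an explicitly computable ellipsoid of volume at most $e^{-1/(16m)}\vol E$.
\end{lemma}
The volume ratio of the standard update is $\big(\frac{m^2-1/4}{m^2-1}\big)^{(m-1)/2}\frac{m+1/2}{m+1}\le e^{-1/(8m+8)}$ for $m\ge2$, and $3/4$ for $m=1$.

\section{Gradient ascent with anchor search}
After the first round, GAAS always performs perturbed gradient ascent around some anchor. The new element is the rule for choosing anchors.

\subsection{Perturbed play and its residuals}
The first round serves to rescale the game. Player $i$ plays any $\pi_i^1$ and sets $\bar V_i=V_i(\pi^1)$. She picks a maximizer $\pi_i^\circ$ of $\ip{\bar V_i}{\cdot}$ on $\X_i$ and defines $\phi_i(\pi_i)=\ip{\bar V_i}{\pi_i^\circ-\pi_i}\ge0$. From then on she uses only strategies with $\phi_i\le LD^2$. With $D'=D\sqrt{N+1}$, she represents her strategy and feedback by
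\[
y_i=\frac1{D'}\Big(\pi_i-\pi_i^\circ,\ \frac{\phi_i(\pi_i)}{LD}\Big),\qquad F_i(y)=\frac{1}{4LD'}\big(\bar V_i-V_i(\pi),\ LD\big).
\]
Let $\Y=\prod_i\Y_i\subset\R^n$, with $n=d+N$, be the resulting set of profiles. Write $\Pi$ for the projection onto $\Y$, and $\gap(y)=\max_{y'\in\Y}\ip{F(y)}{y-y'}$.

\begin{lemma}\label{lem:norm}
The set $\Y$ is compact and convex, contains $0$, and has diameter at most $1$. The map $F$ is $\frac14$-Lipschitz, $\|F\|\le\frac14$, and $\ip{F(y)-F(y')}{y-y'}\ge0$. Moreover, $\GAP(\pi)=4(N+1)LD^2\,\gap(y)$.
\end{lemma}

For an \emph{anchor} $z\in\R^n$, perturbed gradient ascent with unit step and unit perturbation strength is
\[
y^0=\Pi(z),\qquad y^{r+1}=\Pi(z-F(y^r)).
\]
This is a contraction. Let $J(z)$ be its fixed point and $R(z)=z-J(z)$ its \emph{residual}. The players use the iteration in two ways, each knowing only her own component of $z$.
\begin{itemize}
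\item A \emph{probe at $z$} plays $y^0,y^1$. Player $i$ learns her component of $G(z)=z-y^1+F(y^1)-F(y^0)$.
\item A \emph{measurement at $z$} plays $y^0,\dots,y^{k-1}$, with $k$ fixed below. Player $i$ learns her component of $\hat R(z)=z-y^k$.
\end{itemize}

\begin{lemma}\label{lem:res}
The following hold for all anchors $z,z'$.
\begin{enumerate}
\item[(a)] $\|R(z)-R(z')\|^2\le\ip{R(z)-R(z')}{z-z'}$, so $R$ is $1$-Lipschitz. Also $\|z\|\le1+\|R(z)\|$.
\item[(b)] $\|y^r-J(z)\|\le4^{-r}\|R(z)\|$ and $\gap(y^r)\le2\|R(z)\|$ for all $r\ge0$.
\item[(c)] $\frac12\|R(z)\|\le\|G(z)\|\le2\|R(z)\|$, and
\begin{equation}\label{eq:G}
\|G(z)\|^2\le8\|G(z')\|^2+8\ip{G(z)-G(z')}{z-z'}.
\end{equation}
\item[(d)] If $z$ is a convex combination of anchors with $\|R\|\le\lambda\le1$, then $\|R(z)\|\le3\sqrt\lambda$.
\end{enumerate}
\end{lemma}

\subsection{Epochs and coalitions}
The epoch with index $\Lambda$ occupies the rounds $2^\Lambda\le t<2^{\Lambda^2}$, and the next epoch has index $\Lambda^2$. Its parameters are
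\begin{gather*}
\lambda_j=2^{-2n\Lambda^2 3^{12-j}}\ \ (0\le j\le12),\qquad \delta=\lambda_0^{\Lambda^2}/n,\qquad k=\lceil3\log_2(1/\delta)\rceil,\\
\beta=(n\Lambda)^{-C_1},\qquad \ell=\beta^4,\qquad A=C_2n^7.
\end{gather*}
The first index is $\Lambda_1=\lceil C_3\log_2n\rceil$. Here $C_1,C_2,C_3$ are large absolute constants, chosen in this order. In particular, $\Lambda\ge4$, $A\beta\le1$ and $\delta\le\ell/n$. We have
\begin{equation}\label{eq:levels}
\lambda_j=\lambda_{j+1}^3,\qquad 100^n\sqrt{\lambda_j}\le\lambda_{j+1},\qquad \lambda_{12}\le t^{-4}\ \text{ throughout the epoch}.
\end{equation}
Call $z$ \emph{$j$-quiet} if $\|R(z)\|\le\lambda_j$, and \emph{quiet} if it is $12$-quiet. By Lemma~\ref{lem:res}(a), quiet anchors have norm at most $3/2$, so any two are within distance $3$. An epoch receives a $0$-quiet anchor $h$. Its task is to produce an anchor with residual at most $n\delta$, which is the next epoch's $\lambda_0$.

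\paragraph{Channels.}
Suppose a set $S$ of players changes an anchor $b$ to $b'$, and everyone measures at both anchors. This records a \emph{channel}. Its \emph{senders} are the members of $S$. Its \emph{listeners} are the players $i$ with $\hat R_i(b)\ne\hat R_i(b')$. To use it later, all players measure again: non-senders use their components of $b$, and the senders jointly use $b_S$ or $b'_S$. Every listener can tell which was used, and so receives one bit.

Draw an edge from every sender to every listener of each channel recorded in the completed sweeps of Algorithm~\ref{alg}. The \emph{coalitions} are the strongly connected components of this graph. The \emph{rank} of a coalition is the number of players from which it is reachable, including its members. Lemma~\ref{lem:comm} shows how, through play alone, players learn their coalition and its rank and \emph{broadcast} bits within it.

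\begin{algorithm}[h]
\caption{One epoch of GAAS. Each player stores only her own components of $h,b,b'$.}\label{alg}
\begin{algorithmic}[1]
\STATE Start from $h$, with no channels and with singleton coalitions
\FOR{sweep $=1,\dots,N^2$}
\STATE Reset the \emph{base}: $b\gets h$
\FOR{$(\rho,i)\in[N]^2$ in lexicographic order}
\STATE The coalition of rank $\rho$ with least member $i$ searches from $b$ and returns $b'$ (if there is no such coalition, $b'=b$)
\STATE Everyone measures at $b$ and $b'$, recording a channel; then $b\gets b'$
\ENDFOR
\STATE Update the coalitions and ranks
\ENDFOR
\STATE Set $h\gets b$ and play $\Pi(h)$ until the epoch ends
\end{algorithmic}
\end{algorithm}

While a coalition $S$ searches, all other players keep their components of $b$ in probes and in the search's measurements. The search therefore takes place in the \emph{slice} $\{z:z_i=b_i\text{ for }i\notin S\}$. Its dimension is denoted by $m$, and all balls $\B(z,r)$, ellipsoids and cuts are taken inside it. Members describe points by their displacement from $b$, so they can all perform the same computations on broadcast data.

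\subsection{Testing a candidate anchor}
A \emph{test from $a$ to $c$ at level $j\le8$} moves slowly from a $j$-quiet anchor $a$ toward $c$. A \emph{long} test requires $\|c-a\|\le3$, and a \emph{short} test requires $\|c-a\|\le3\ell$.

\paragraph{Timing.}
A \emph{window} starting at round $t$ consists of $2M$ slots of $N$ probes each, where $M=\lfloor\beta t/(4N)\rfloor$. A short test has $K=1$ and uses one window. A long test starting at round $t_0$ has $K=\lceil\ln t_0/(A\beta)\rceil$ and is given $2K$ windows. It skips a uniformly random number in $\{0,\dots,K-1\}$ of them and uses the next $K$.

Let $x^s=a+\frac sK(c-a)$. The $s$-th used window skips a uniformly random number in $\{0,\dots,M-1\}$ of slots. It then traverses the \emph{piece} $[x^{s-1},x^s]$ in $M$ equal steps, one per slot. All other slots probe at $a$. The least member of $S$ draws these delays independently and broadcasts them.

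\paragraph{Alarms.}
At the start of a step, every member who has not raised an alarm advances her component of the anchor. After each probe of the step, such a member \emph{raises an alarm} if she sees $\|G_i\|>2\lambda_{j+3}$. She then takes back her last step and stays there for the rest of the piece. The others are not informed until the window ends. An \emph{alarm probe} is a probe after which someone raises an alarm.

\paragraph{Outcome.}
After the window, the members broadcast their alarm times and whether the last probe of the piece gave $\|G_i\|\le\lambda_{j+1}$. If there was an alarm, let $w$ be the anchor of the first alarm probe. If there was none but some member reports $\|G_i\|>\lambda_{j+1}$, let $w=x^s$. In these two cases the test stops. The members broadcast $G_S(w)$ to accuracy $\delta^3$ and return it as a cut at $c$. If neither case occurs in any piece, $c$ \emph{passes}.

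\subsection{The search}\label{sec:search}
To \emph{estimate} $R_S(z)$, the players measure at $z$ and the members broadcast $\hat R_S(z)$, rounded deterministically to accuracy $\delta^3/2$. Every measured anchor will have $\|R(z)\|\le3n$. Hence Lemma~\ref{lem:res}(b) gives $\|\hat R(z)-R(z)\|\le\delta^3/2$, and the common estimate $g$ is within $\delta^3$ of $R_S(z)$.

To \emph{examine} $z$, the coalition computes this estimate. If $\|g\|\le\delta$, it \emph{accepts} $z$, and the whole search ends by returning $z$. Otherwise $g$ is used as a cut at $z$. A \emph{ball cut} at a point $z\notin\B(x,r)$ is the vector $z-x$, which keeps that ball. The search has four stages.

\begin{enumerate}
\item \textbf{Gate.} If the estimate of $R_S(b)$ has norm above $2\lambda_1$, return $b$.
\item \textbf{Retry.} If the same coalition accepted an anchor in the previous sweep, let $c$ be the point of the current slice with the same $S$-components. Run a long test from $b$ to $c$ at level $2$, and examine $c$ if it passes. Discard any cut.
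\item \textbf{Rounding.} Start with $E=\B(b,3\ell)$ and repeat the following. Form the $2m$ points $o\pm a_r/(2m)$, where $o$ is the center of $E$ and $a_1,\dots,a_m$ are its principal semi-axes. If one lies outside $\B(b,3\ell)$, take a ball cut there. Otherwise run a short test from $b$ to each at level $3$. If a cut is found, update $E$ with it. If all points pass, end this stage.
\item \textbf{Main loop.} Start with $E'=b+(E-b)/\ell$ and repeatedly update $E'$ with a cut at its center $c$. If $c\notin\B(b,3)$, take a ball cut. Otherwise run a long test from $b$ to $c$ at level $6$. Use its cut if it returns one, and use the cut from $\textsc{Local}(c)$ if $c$ passes.
\end{enumerate}

The procedure $\textsc{Local}(c)$ makes $\lceil16m^2\ln(8/\delta)\rceil$ updates to a fresh ellipsoid, initially $\B(c,2\ell)$. A center outside this ball gets a ball cut. Any other center gets a short test from $c$ at level $8$ and is examined if it passes. If nothing is accepted, let $P$ be the polyhedron of points $x$ such that $\B(x,\delta/4)$ is kept by all cuts from these tests and examinations. The procedure returns the cut $c-x_0$ at $c$, where $x_0$ is the point of $P$ nearest to $c$.

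\paragraph{Timetable.}
Every loop is allotted its worst-case number of iterations, given in Appendix~\ref{app:search} and evaluated at $m=n$. Every possible test, measurement and broadcast has reserved rounds. Unneeded windows and measurements use the anchor $b$, and unneeded channels carry the bit $0$. The timetable thus depends only on the dimensions, and a player can follow it without knowing who is searching.

\paragraph{Warm-up.}
Before round $2^{\Lambda_1}$, the players execute Algorithm~\ref{alg} once from $h=0$, with $\delta$ equal to $1/n$ times the first epoch's $\lambda_0$ and the corresponding $k$. Here the search is the plain ellipsoid method started from $\B(b,2)$. Centers outside this ball get ball cuts, and the others are examined directly.

\section{Last-iterate convergence rates}
\subsection{Upper bound}
Throughout, $\Gamma=(2d)^{C}LD^2$ for a sufficiently large absolute constant $C$.

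\begin{theorem}\label{thm:main}
If all players follow GAAS in a smooth monotone game, then for every $t\ge2$,
\[
\E[\GAP(\pi^t)]\le\frac{\Gamma}{(t\ln t)^2},\qquad\text{and}\qquad \GAP(\pi^t)\le\frac{\Gamma}{t\ln t}\ \text{ on every run}.
\]
Consequently, $\|\GAP(\pi^t)\|_{L^p}\le\Gamma(t\ln t)^{-1-1/p}$ for all $p\in[1,\infty]$.
\end{theorem}
Setting all delays to zero gives a deterministic algorithm that satisfies the second bound.

\subsection{Lower bound}
\begin{theorem}\label{thm:lower}
Let $p\in[1,\infty]$ and $q=(1+1/p)^{-1}$. Let $\X_1$ be the unit ball of $\R^\nu$, where $\nu=2$ if $p=1$ and $\nu=3$ otherwise, and let $\X_2=[0,1]$. Suppose $\varepsilon_t>0$ and $\sum_t\varepsilon_t^q<\infty$. Then there is a finite $T$ with the following property. For every randomized algorithm that controls both players and observes all of $V(\pi^t)$, some monotone game on $\X_1\times\X_2$ with $L=2$ has $\|\GAP(\pi^t)\|_{L^p}>\varepsilon_t$ for some $t\le T$.
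\end{theorem}
The theorem extends to larger games by adding payoff-irrelevant coordinates. It excludes the rate $\mathcal{O}\big((t\ln t\,(\ln\ln t)^{1+\eta})^{-1-1/p}\big)$ for every $\eta>0$, even if the horizon is known. Thus Theorem~\ref{thm:main} is optimal up to a power of $\ln\ln t$. The obstruction comes from requiring a guarantee at every round, as the next statement shows.

\begin{proposition}\label{prop}
For each prescribed $T\ge2$, a deterministic uncoupled algorithm achieves $\GAP(\pi^T)\le\Gamma\exp(-T^{1/3}/(2d)^C)$.
\end{proposition}

\subsection{Proof sketch of Theorems \ref{thm:main} and \ref{thm:lower}}
Full proofs are in Appendices~\ref{app:upper} and~\ref{app:lower}.

\paragraph{(1) Safety can be checked locally.}
The inner product in \eqref{eq:G} involves only players who moved. As long as they see small residuals, everyone's residual is small. A test therefore has negligible gap outside at most $N$ alarm probes.

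\paragraph{(2) Random timing squares the rate.}
With step length $v$, an alarm probe has gap of order $v$. The random delays make it fall on a given round with probability of order $v$.

\paragraph{(3) Few long tests are needed.}
The plain ellipsoid method would need about $\ln(1/\delta)$ long tests. Rounding and \textsc{Local} do most of the work at the small scale $\ell$, leaving $\mathrm{poly}(n)\ln\Lambda$ long tests per epoch. The sum of $1/(t\ln t)$ over an epoch is about $\ln\Lambda$, so $v=\mathrm{poly}(n)/(t\ln t)$ suffices.

\paragraph{(4) Faster play cannot explore enough.}
In the lower bound, the payoff drops beyond a wall at a random depth in each of many caps of a ball. A tiny slope, hidden for a long time, selects the cap containing the equilibria. Gap $\varepsilon_t$ allows progress of order at most $\varepsilon_t^q$. A summable budget can neither explore all caps beforehand nor explore the right one afterwards.

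\section{Individual regret bound}
The dynamic regret $\mathrm{DynamicReg}_i(T)=\sum_{t\le T}\big(\max_{x\in\X_i}v_i(x,\pi^t_{-i})-v_i(\pi^t)\big)$ bounds the external regret from above. Although $1/(t\ln t)$ is not summable, GAAS has a gap of that order only rarely.

\begin{theorem}\label{thm:regret}
In the setting of Theorem~\ref{thm:main}, every run satisfies $\sum_{t\ge2}\GAP(\pi^t)\le\Gamma$. Hence $\mathrm{DynamicReg}_i(T)\le\GAP(\pi^1)+\Gamma$ for all $i$ and $T$.
\end{theorem}
The proof is in Appendix~\ref{app:regret}.

\section{Related literature}
Optimistic gradient play has last-iterate rate $\Theta(1/\sqrt t)$ in smooth monotone games \citep{golowich20,cai22}, and anchoring improves this to $\mathcal{O}(1/t)$ \citep{yoon21,cai23}. \citet{sedlmayer23} obtain $o(1/t)$ on each fixed monotone variational inequality, without a uniform quantitative gain over $1/t$. Payoff perturbation with updated anchors was developed by \citet{perolat21} and \citet{abe24,abe25}. Under noisy feedback, which we do not treat, the $\tilde{\mathcal{O}}(T^{-1/7})$ rate of GABP has since been improved, for example to an anytime $\mathcal{O}(t^{-1/4})$ by \citet{kim26}.

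Ellipsoid methods for monotone variational inequalities go back at least to \citet{luthi85}. \citet{anagnostides25} combine the ellipsoid method with an extragradient step to compute strong solutions in time polynomial in $d$ and the logarithm of the inverse accuracy. These methods are centralized and control only their output. Our map $J$ is the classical resolvent \citep{rockafellar76}, and $G$ is the residual of \citet{tseng00}. Cutting with an inexact proximal step follows \citet{solodov99}. Handling narrow directions by short moves is an idea from nested convex body chasing \citep{argue19}.

Communication through play is familiar in uncoupled dynamics \citep{hart10,daskalakis15} and in multiplayer bandits \citep{boursier19}. In our setting the channels are unknown and may be one-directional, and they must be used without leaving near-equilibrium play. The lower bound uses disjoint caps, as in the approximation theory of convex bodies \citep{dudley74}, and local smoothing in the manner of \citet{guzman15}.

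\section{Conclusion}
In every fixed dimension $d\ge4$, the optimal $L^p$ last-iterate rate with exact gradients is $(t\ln t)^{-1-1/p}$ up to a power of $\ln\ln t$, and uncoupled players can attain it. The remaining iterated logarithms and the optimal dependence on $d$ are open. GAAS relies on exact, repeatable feedback, and we do not know whether a simple and numerically robust rule has the same rates.

\appendix
\section{Proofs for Theorem \ref{thm:main}}\label{app:upper}
\subsection{Proof of Theorem \ref{thm:main}}
We use four lemmas, which are proved in the subsections below.

\begin{lemma}\label{lem:comm}
A broadcast of one bit within a coalition, and an update of the coalitions and ranks, can each be performed by $N^{\mathcal{O}(1)}$ measurements at earlier bases, on a fixed timetable.
\end{lemma}

\begin{lemma}\label{lem:test}
Consider a test at level $j\le8$ from a $j$-quiet anchor $a$ to $c$.
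\begin{enumerate}
\item[(a)] If $c$ passes, it is $(j+2)$-quiet. Otherwise the returned vector $g$ satisfies $\ip{g}{c-z}>0$ for every $j$-quiet $z$ in the slice. In particular, a $j$-quiet $c$ passes.
\item[(b)] There are at most $N$ alarm probes. They all belong to one piece, whose index does not depend on the test's delays.
\item[(c)] An alarm probe has $\|R\|\le\lambda_{12}+\|c-a\|/(KM)$ at its anchor. Every other probe has a quiet anchor.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:search}
Suppose $\|R(b)\|\le\lambda_2/2$. Then all tests in a search from $b$ meet their requirements, all measured anchors in the slice are quiet, and the output satisfies $\|R(b')-R(b)\|\le4\sqrt{\lambda_1}$. If the search gets past the gate, it accepts an anchor. It needs $\mathcal{O}(n^2\ln(n/\ell))$ long tests and $\mathcal{O}(n^4\ln^2(1/\delta))$ short tests and examinations.
\end{lemma}

\begin{lemma}\label{lem:epoch}
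If $h$ is $0$-quiet, every base of the epoch has $\|R(b)\|\le\lambda_2/2$, and the final base has $\|R(b)\|\le n\delta$. For any $\delta\le1/(100n)$, the warm-up finds an anchor with residual at most $n\delta$ in $n^{\mathcal{O}(1)}\ln^3(1/\delta)$ rounds.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The timetable fits.} We have $\ln(1/\delta)=\mathcal{O}(n\Lambda^4)$, and an epoch reserves time for $N^4$ searches. By Lemma~\ref{lem:search}, it has $\mathcal{O}(n^{10}\Lambda^8)$ short tests, which is at most $1/\beta$ for large $C_1$. It has $\mathcal{O}(C_1n^7\ln\Lambda)$ long tests, which is at most $(A/8)\ln\Lambda$ for large $C_2$.

Consider the part of the timetable before round $2^{\Lambda^2}$. By Lemma~\ref{lem:comm}, it has $(n\Lambda)^{\mathcal{O}(1)}$ rounds outside windows, with an exponent independent of $C_3$. Choose $C_3$ so that, for all $\Lambda\ge\Lambda_1$, this number is at most $2^\Lambda$ and $\beta2^\Lambda\ge8N$. By Lemma~\ref{lem:epoch}, a large $C_3$ also lets the warm-up finish before round $2^{\Lambda_1}$.

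A window starting at $t$ now lasts between $\beta t/2$ and $\beta t$ rounds. The rounds outside windows add at most $1$ to $\ln t$ in total, and so do the windows of short tests. The windows of a long test starting at $t_0$ add at most $2K\beta\le(4/A)\ln t_0$. Throughout this part of the timetable, therefore,
\[
\ln t\le(\Lambda\ln2+2)(1+4/A)^{(A/8)\ln\Lambda}\le(\Lambda\ln2+2)\sqrt\Lambda<\Lambda^2\ln2-1.
\]
So the whole timetable ends inside the epoch. By Lemma~\ref{lem:epoch} and induction, every epoch starts from a $0$-quiet anchor.

\emph{The gap at a given round.} Fix a round $t$ in an epoch, and write $\gap_t$ for the normalized gap of the played profile. Outside alarm probes the anchor is quiet, so $\gap_t\le2t^{-4}$ by Lemma~\ref{lem:res}(b) and \eqref{eq:levels}.

Suppose $t$ lies in a window of a test, and condition on the history before that test. By Lemma~\ref{lem:test}(b), this window carries the piece that can contain alarms with probability at most $1/K$. Given that it does, the sequence of probes in the piece does not depend on the delay inside the window. Each alarm probe covers round $t$ for at most one of the $M$ delays. Hence $t$ belongs to an alarm probe with probability at most $N/(KM)$. With Lemma~\ref{lem:test}(c), this gives
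\begin{equation}\label{eq:round}
\gap_t\le\frac2{t^4}+\frac{2\|c-a\|}{KM},\qquad \E[\gap_t\mid\text{history}]\le\frac2{t^4}+\frac{2N\|c-a\|}{(KM)^2}.
\end{equation}

The window started no earlier than $t/2$, so $M\ge\beta t/(16N)$. In a long test we have $\ln t\le(1+4/A)\ln t_0+1\le2\ln t_0$, and hence
\begin{equation}\label{eq:KM}
KM\ge\frac{t\ln t}{32AN}.
\end{equation}
In a short test, $\|c-a\|\le3\beta^4$ and $\beta\le\Lambda^{-2}\le1/\ln t$. In both cases \eqref{eq:round} yields
\[
\gap_t\le\frac{n^{\mathcal{O}(1)}}{t\ln t},\qquad \E[\gap_t]\le\frac{n^{\mathcal{O}(1)}}{(t\ln t)^2}.
\]
The same bounds hold for $2\le t<2^{\Lambda_1}=n^{\mathcal{O}(1)}$, because $\gap\le1/4$ everywhere. Lemma~\ref{lem:norm} and $n\le2d$ give the two stated bounds. The $L^p$ bound follows from $\|X\|_{L^p}\le\|X\|_{L^1}^{1/p}\|X\|_{L^\infty}^{1-1/p}$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:norm} and \ref{lem:res}}
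\begin{proof}[Proof of Lemma~\ref{lem:norm}]
The map $\pi\mapsto y$ is affine and injective, and it sends $\pi^\circ$ to $0$. Since $0\le\phi_i\le LD^2$, the squared diameter of $\Y$ is at most $(D^2+ND^2)/D'^2=1$. The bounds on $F$ follow from $\|\bar V-V(\pi)\|\le LD$ and $\|\pi-\pi'\|\le D'\|y-y'\|$. Direct substitution gives
\[
4LD'^2\ip{F(y)}{y'-y''}=\ip{V(\pi)}{\pi''-\pi'},
\]
which proves monotonicity. A maximizer $x$ of $\ip{V_i(\pi)}{\cdot}$ over $\X_i$ has $\phi_i(x)\le\ip{\bar V_i-V_i(\pi)}{\pi_i^\circ-x}\le LD^2$. So the restriction of the strategy sets removes no maximizer, and the identity for the gap follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:res}]
(a) The vector $R(z)-F(J(z))$ lies in the normal cone of $\Y$ at $J(z)$. Monotonicity of $F$ and of the normal cone gives $\ip{R(z)-R(z')}{J(z)-J(z')}\ge0$, which is the first claim. The last claim follows from $\|J(z)\|\le1$.

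(b) We have $\|y^0-J(z)\|\le\|z-J(z)\|$, and each iteration contracts by $1/4$. The normal cone inclusion gives $\gap(J(z))\le\|R(z)\|$. By Lemma~\ref{lem:norm}, $\gap$ is $\frac12$-Lipschitz.

(c) Put $e=F(y^1)-F(y^0)$ and $G=G(z)$. Since $y^1=\Pi(z+e-F(y^1))$, we have $y^1=J(z+e)$ and $G=R(z+e)$. Moreover,
\[
4\|e\|\le\|y^1-y^0\|\le\|y^1-z\|\le\|G\|+\|e\|.
\]
Thus $\|G-R(z)\|\le\|e\|\le\|G\|/3$, which proves the comparison of norms. Let primes denote the same quantities at $z'$. Applying (a) to $z+e$ and $z'+e'$ gives
\begin{align*}
\ip{G-G'}{z-z'}&\ge\tfrac12\|G-G'\|^2-\tfrac12\|e-e'\|^2\\
&\ge\tfrac14\|G\|^2-\tfrac12\|G'\|^2-\tfrac19\big(\|G\|^2+\|G'\|^2\big)\ge\tfrac18\|G\|^2-\|G'\|^2.
\end{align*}

(d) Write $z=\sum_r\alpha_rz^r$. All these points have norm at most $2$. By (a),
\[
\sum_r\alpha_r\|R(z)-R(z^r)\|^2\le-\sum_r\alpha_r\ip{R(z^r)}{z-z^r}\le4\lambda.
\]
Hence $\|R(z)\|\le\lambda+2\sqrt\lambda\le3\sqrt\lambda$.
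\end{proof}

\subsection{Proof of Lemma \ref{lem:comm}}
\begin{proof}
A player's \emph{record} says, for each of the at most $N^4$ channels, whether she is a sender and whether she is a listener. We maintain the invariant that each player knows her coalition, its rank, and its members' records for the completed sweeps. This holds initially. Coalitions only merge, so the senders of any channel lie in one current coalition.

\emph{Broadcast.} Let $i\in S$ hold a bit, and start with the informed set $I=\{i\}$. Make $N$ passes through the channels of the completed sweeps. In each pass, the channels whose senders all lie in $I$ carry the bit, and their listeners in $S$ then join $I$. Every member can compute the successive sets $I$ from the records. The senders of a channel therefore always act together, and only earlier bases are used as anchors. Different coalitions use disjoint sets of channels and do not interfere.

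After $N$ passes, $I$ has stopped growing. We claim that every past or present coalition $S'\subset S$ that meets $I$ is contained in $I$, and argue by induction on the sweep in which $S'$ formed. The claim is trivial for singletons. Otherwise, take an edge inside $S'$ whose tail is in $I$. Its channel's sender set is a coalition formed earlier that meets $I$, so it is contained in $I$. The head of the edge is then in $I$ too. Strong connectivity gives $S'\subset I$. Taking $S'=S$ shows that the broadcast succeeds.

\emph{Update.} Each player starts a table containing her own record. Repeat the following $N$ times. First, each old coalition pools its members' tables by broadcasts over the old channels. Then the senders of every channel, old or new, transmit their pooled table in a fixed format, and the listeners add it to their own. Each repetition carries every known record across every edge. In the end each player holds the records of all players from whom she is reachable. These determine her new coalition and its rank. A table has $\mathcal{O}(N^5)$ bits, which proves the bound on the cost.
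\end{proof}

\subsection{Proof of Lemma \ref{lem:test}}
\begin{proof}
Call $x^s$ \emph{good} if $\|G_i(x^s)\|\le\lambda_{j+1}$ for all $i\in S$. The point $x^0=a$ is good. Since $x^s-a$ is supported on $S$, inequality \eqref{eq:G} shows that a good point satisfies
\[
\|G(x^s)\|^2\le32\lambda_j^2+24\big(\sqrt N\lambda_{j+1}+2\lambda_j\big).
\]
It is therefore $(j+2)$-quiet by \eqref{eq:levels}. By Lemma~\ref{lem:res}(d), a piece with two good endpoints consists of $(j+3)$-quiet anchors and produces no alarm. So $c$ passes if all $x^s$ are good. Otherwise the test stops exactly at the first piece whose endpoint $x^s$ is not good. Each member raises at most one alarm. This proves (b) and the first claim of (a).

If the test stops, then $w\in[a,c]$, because the members move together until the first alarm. Also $\|G(w)\|>\lambda_{j+1}$. For a $j$-quiet $z$ in the slice we have $\|w-z\|\le6$, so \eqref{eq:G} gives
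\[
\ip{g}{w-z}\ge\tfrac18\lambda_{j+1}^2-4\lambda_j^2-12\lambda_j-6\delta^3>0.
\]
Taking $z=a$ shows $\ip{g}{c-a}>0$, and hence $\ip{g}{c-w}\ge0$. Adding this to the display proves (a).

For (c), it remains to consider the piece in which the test stops. Put $\tau=2\lambda_{j+3}$ and $z^0=x^{s-1}$, so that $\|G(z^0)\|\le\tau$. Let $z^r$ be the anchor after step $r$, including any retreats. Let $S_r$ be the set of members who have raised no alarm by then.

If a probe of step $r$ raises no alarm, its anchor is $z^r$, and the remaining probes of that step repeat it. Such a probe exists whenever $S_r\neq\emptyset$, because a step has $N$ probes. It follows that $\|G_i(z^{r'})\|\le\tau$ for all $i\in S_r$ and $r'\le r$.

The difference $z^r-z^{r-1}$ is supported on $S_r$. So if $r'<r$ and $S_{r'+1}=S_r$, inequality \eqref{eq:G} yields
\[
\|G(z^r)\|^2\le8\|G(z^{r'})\|^2+48\sqrt N\tau.
\]
The decreasing sets $S_r$ take at most $N$ nonempty values, and the anchor stops moving once $S_r$ is empty. Applying the display at most $N$ times gives $\|G(z^r)\|^2\le8^{N+1}\sqrt N\tau$ for all $r$. By \eqref{eq:levels}, every $z^r$ is $(j+4)$-quiet. Finally, an alarm probe in step $r$ has its anchor within $\|c-a\|/(KM)$ of $z^{r-1}$, and $R$ is $1$-Lipschitz.
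\end{proof}

\subsection{Proof of Lemma \ref{lem:search}}\label{app:search}
\begin{proof}
We may assume that the search gets past the gate, so $\|R_S(b)\|\le3\lambda_1$.

\emph{The target.} The map $z_S\mapsto J_S(z_S,b_{-S})$ is continuous and sends $\Y_S$ to itself. By Brouwer's theorem, the slice contains $z^*$ with $R_S(z^*)=0$ and $\|z^*_S\|\le1$. By Lemma~\ref{lem:res}(a), every $z$ in the slice with $\|R_S(z)\|\le2\delta$ and $\|z-b\|\le3$ satisfies
\begin{equation}\label{eq:move}
\|R(z)-R(b)\|^2\le3(2\delta+3\lambda_1)\le16\lambda_1.
\end{equation}
This applies to $z^*$, so all points of $U=\B(z^*,\delta/4)$ are $2$-quiet.

Suppose an examination of $z$ returns a cut $g$. Then $\|R_S(z)\|\ge\delta/2$. For $z'\in U$ with $\|z-z'\|\le4$, Lemma~\ref{lem:res}(a) applied to $z$ and $z^*$ gives
\begin{equation}\label{eq:exam}
\ip{g}{z-z'}\ge\|R_S(z)\|^2-\tfrac\delta4\|R_S(z)\|-4\delta^3\ge\tfrac18\delta^2-4\delta^3>0.
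\end{equation}
In particular, the cut from examining a quiet anchor keeps $U$.

\emph{Retry.} A coalition moves once per sweep, so $b_S=h_S$. Both $h$ and the previously accepted anchor are quiet. Hence $\|c-b\|\le3$, as the test requires.

\emph{Rounding.} The set $\{b\}\cup(b+\ell(U-b))$ lies in $\B(b,3\ell)$ and is $3$-quiet by Lemma~\ref{lem:res}(d). Every cut of this stage keeps it. By Lemma~\ref{lem:ell}, the stage ends after at most $16m^2\ln(12/\delta)$ updates. Let $Q\subset E$ be the convex hull of the final $2m$ points, each of which is $5$-quiet. It contains $o+(E-o)/(2m^{3/2})$, so $\vol Q\ge(2m^{3/2})^{-m}\vol E$.

\emph{Local.} This procedure is called at an $8$-quiet point $c$, and it examines only $10$-quiet points. The cuts from its tests and examinations keep $U$, so $z^*\in P$. If nothing is accepted, its final ellipsoid has smaller volume than a ball of radius $\delta/4$. A point $x\in P\cap\B(c,\ell)$ would give a ball $\B(x,\delta/4)\subset\B(c,2\ell)$ kept by every cut, which is impossible. Thus $g=c-x_0$ has norm greater than $\ell$. For $z\in\B(z^*,\ell)$, the projection inequality gives
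\[
\ip{g}{z-c}\le\ip{g}{z^*-x_0}-\|g\|^2+\ell\|g\|<0.
\]
So the returned cut keeps $\B(z^*,\ell)$.

\emph{Main loop.} Put $W=z^*+\frac\ell3(Q-z^*)$. Its points are $6$-quiet by Lemma~\ref{lem:res}(d), and $W\subset\B(z^*,\ell)\cap\B(b,3)$. All three kinds of cut in the main loop therefore keep $W$.

The initial $E'$ contains $U$. It also contains $E\supset Q$, because $b\in E$ and $\ell\le1$. Hence it contains $W$, and
\[
\vol W\ge\Big(\frac{\ell^2}{6m^{3/2}}\Big)^m\vol E'.
\]
By Lemma~\ref{lem:ell}, at most $16m^2\ln(6m^{3/2}/\ell^2)$ updates are possible. So an anchor is accepted at the latest in the following iteration.

An accepted anchor has passed a test, so it is quiet, and it has $\|R_S\|\le2\delta$. Thus \eqref{eq:move} applies to it. The counts of tests and examinations follow from the three loop bounds and $\delta\le\ell/n$.
\end{proof}

\subsection{Proofs of Lemma \ref{lem:epoch} and Proposition \ref{prop}}
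\begin{proof}[Proof of Lemma~\ref{lem:epoch}]
Each sweep starts at $h$ and moves the base at most $N$ times. By induction and Lemma~\ref{lem:search}, every base has $\|R(b)\|\le\lambda_0+4N\sqrt{\lambda_1}\le\lambda_2/2$.

Call a sweep \emph{stable} if its channels do not enlarge the reachability relation. At most $N(N-1)$ sweeps are unstable, so some sweep is stable. In that sweep, a listener to the move of $S$ was already reachable from $S$. She either belongs to $S$ or has a larger rank. Hence, once a coalition has taken its turn, its components of $\hat R$ at the base do not change for the rest of the sweep. If it accepted an anchor, it has $\|R_S(b)\|\le2\delta$ at all later bases of the sweep.

We show by induction that every coalition accepts an anchor in this sweep. Let $H$ be the union of the coalitions that have already acted. Then $\|R_H(b)\|\le2\sqrt N\delta\le n\delta\le\lambda_0$, and $b-h$ is supported on $H$. Lemma~\ref{lem:res}(a) gives $\|R(b)-R(h)\|^2\le6\lambda_0$, so $b$ is $1$-quiet. The next coalition gets past the gate and accepts an anchor by Lemma~\ref{lem:search}. At the end of the sweep, $\|R(b)\|\le n\delta$.

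The following sweep has the same coalitions in the same order. By induction over the turns, it also has the same bases. Indeed, each retry target is a base of the previous sweep, so it is $2$-quiet and passes its test. Its examination gives the same estimate as before, and it is accepted again. This sweep is thus stable too. All later sweeps, including the last, end at the same base.

In the warm-up, $b_S=0$ when $S$ acts, so the ball $U$ of Appendix~\ref{app:search} lies in $\B(b,2)$. Every measured anchor has norm at most $2\sqrt N$ and residual at most $3n$. All cuts keep $U$ by \eqref{eq:exam}, so each search accepts an anchor after at most $16m^2\ln(8/\delta)$ updates. As above, a stable sweep ends with residual at most $n\delta$. Later sweeps repeat it because this search is deterministic. Each examination broadcasts $\mathcal{O}(n\ln(1/\delta))$ bits, and each bit costs $N^{\mathcal{O}(1)}k$ rounds. This gives the stated duration.
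\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Run the warm-up with $\delta=\exp(-T^{1/3}/n^{C'})$, for a large absolute constant $C'$, and then play $\Pi(h)$. If $\delta\le1/(100n)$, Lemma~\ref{lem:epoch} shows that the warm-up finishes before round $T$, and $\gap_T\le2n\delta$. If $\delta>1/(100n)$, skip the warm-up: any profile in $\Y$ has $\gap\le1/4\le25n\delta$. Lemma~\ref{lem:norm} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}
\begin{proof}
The notation here is independent of Appendix~\ref{app:upper}. Write $\pi=(x,y)\in\X_1\times\X_2$.

\emph{Caps and parameters.} For $0<r\le1/2$, a standard packing of the sphere gives $H\ge c_0r^{-(\nu-1)/2}\ge c_0r^{-q}$ unit vectors $u_1,\dots,u_H$ at mutual distances greater than $2\sqrt{2r}$, where $c_0>0$ is absolute. Put $h_j(x)=\ip{u_j}{x}-(1-r)\le r$. The \emph{caps} $\{x\in\X_1:h_j(x)>0\}$ are disjoint, since cap $j$ lies within $\sqrt{2r}$ of $u_j$. By dominated convergence, we can fix $r$ so small that
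\begin{equation}\label{eq:early}
\frac1H\sum_t\min\{r,\,8r^{1-q}\varepsilon_t^q\}\le\frac r{c_0}\sum_t\min\{r^q,\,8\varepsilon_t^q\}\le\frac r{100}.
\end{equation}

Next choose $t_0\ge1$ with $4r^{1-q}(65/r)^q\sum_{t>t_0}\varepsilon_t^q\le r/100$, and put $\alpha=2^{-t_0}/800$. Choose $0<\gamma\le\alpha r/4$ so small that $\kappa=\gamma\alpha$ satisfies $\kappa\le\min_{t\le t_0}\varepsilon_t$ and $4r^{1-q}(2\kappa)^q\le r/100$.

Let $T$ be the first round with $\varepsilon_T\le\kappa r/64$. Then $T>t_0$. We have $\varepsilon_t+\kappa\le65\varepsilon_t/r$ for $t<T$, and $\varepsilon_T+\kappa\le2\kappa$. Therefore
\begin{equation}\label{eq:late}
\sum_{t_0<t\le T}4r^{1-q}(\varepsilon_t+\kappa)^q\le\frac r{50}.
\end{equation}

\emph{A random game.} Draw $w_1,\dots,w_H\in[0,r]$, $I\in[H]$ and $y^*\in[0,1]$ independently and uniformly. On $\R^{\nu+1}$ define
\[
g_0(x,y)=\gamma\max\{|y-y^*|,\ \alpha(1-\ip{u_I}{x})\},\qquad g(\pi)=\min_{\pi'}\big\{g_0(\pi')+\tfrac12\|\pi-\pi'\|^2\big\}.
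\]
Both players have payoff $-f$, where
\[
f(x,y)=\tfrac12\sum_j(h_j(x)-w_j)_+^2+g(x,y).
\]
Both terms are convex with $1$-Lipschitz gradients on $\X$; for the first this uses the disjointness of the caps. So the game is monotone with $L=2$.

The function $g_0$ is $\gamma$-Lipschitz. Hence $g_0-\gamma^2/2\le g\le g_0$, and $\nabla g(\pi)$ is a subgradient of $g_0$ at a point within distance $\gamma$ of $\pi$. It follows that $\|\nabla_xg\|\le\kappa$, and that on $\X$,
\begin{equation}\label{eq:hide}
|y-y^*|>4\alpha\quad\Longrightarrow\quad\nabla g(x,y)=(0,\ \gamma\,\mathrm{sign}(y-y^*)).
\end{equation}

Define the \emph{overshoot} $o(x)=\sum_j(h_j(x)-w_j)_+$. Deviating to $x=0$ shows that $\GAP(\pi)\ge(1-r)o(x)-\kappa$, so
\begin{equation}\label{eq:over}
o(x)\le2(\GAP(\pi)+\kappa).
\end{equation}
If $w_I\ge3r/4$ and $h_I(x)\le r/2$, compare $\pi$ with $\pi'=((1-r/4)u_I,y^*)$. Convexity gives
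\begin{equation}\label{eq:far}
\GAP(\pi)\ge f(\pi)-f(\pi')\ge\frac{\kappa r}2-\frac{\gamma^2}2-\frac{\kappa r}4\ge\frac{\kappa r}8.
\end{equation}
Suppose an algorithm has $\|\GAP(\pi^t)\|_{L^p}\le\varepsilon_t$ for all $t\le T$ in every such game. The same bounds then hold when the game is drawn at random.

\emph{Exploration is slow.} Call cap $j$ \emph{open} at round $t$ if $h_j(x^s)\le w_j$ for all $s<t$. Let $m_j^t$ be the maximum of $0$ and the values $h_j(x^s)$ for $s<t$. Define the \emph{progress} $\Delta_t=(h_j(x^t)-m_j^t)_+$ if $x^t$ lies in an open cap $j$, and $\Delta_t=0$ otherwise. The total progress in any one cap is at most $r$.

Condition on the algorithm's random seed, on $I$ and $y^*$, and on the overshoots before round $t$. These determine $\pi^1,\dots,\pi^t$. For an open cap $j$, they reveal about $w_j$ only that $w_j\ge m_j^t$. So $w_j$ is conditionally uniform on $[m_j^t,r]$. For finite $p$ this gives
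\[
\E[o(x^t)^p]\ge\frac{\E[\Delta_t^{p+1}]}{(p+1)r}.
\]
Jensen's inequality yields $\E[\Delta_t]\le2r^{1-q}\|o(x^t)\|_{L^p}^q$. This extends to $p=\infty$ by taking a limit. By \eqref{eq:over},
\begin{equation}\label{eq:prog}
\E[\Delta_t]\le\min\{r,\ 4r^{1-q}(\varepsilon_t+\kappa)^q\}\qquad(t\le T).
\end{equation}

\emph{The right cap is hidden at first.} Fix the seed and $w_1,\dots,w_H$. Consider all executions of length $t_0$ in which $\nabla g$ is replaced at each round by $(0,\gamma)$ or $(0,-\gamma)$. Together they query fewer than $2^{t_0}$ values of $y$, and these values depend on neither $I$ nor $y^*$.

Let $\mathcal{B}$ be the event that $y^*$ is within $4\alpha$ of one of these values. It does not depend on $I$, and $\Pr(\mathcal{B})\le8\alpha2^{t_0}=1/100$. Outside $\mathcal{B}$, the first $t_0$ rounds are the same for every $I$, by \eqref{eq:hide}.

Let $Z$ be the total progress in cap $I$ up to round $T$. Combining the last observation with \eqref{eq:early}, \eqref{eq:late} and \eqref{eq:prog}, we obtain
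\[
\E[Z]\le r\Pr(\mathcal{B})+\frac1H\sum_{t\le t_0}\E[\Delta_t]+\sum_{t_0<t\le T}\E[\Delta_t]\le\frac r{25}.
\]

\emph{The right cap must be explored.} By Markov's inequality, $\Pr(\GAP(\pi^T)\ge\kappa r/8)\le1/8$. Since $\Pr(w_I\ge3r/4)=1/4$, inequality \eqref{eq:far} shows that with probability at least $1/8$ both $w_I\ge3r/4$ and $h_I(x^T)>r/2$. On this event, cap $I$ is still open at the first round with $h_I(x^t)>r/2$, so $Z\ge r/2$. Hence $\E[Z]\ge r/16$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:regret}}\label{app:regret}
\begin{proof}
We bound $\sum_{t\ge2}\gap_t$. The rounds before the first epoch contribute $n^{\mathcal{O}(1)}$, and the terms $2t^{-4}$ contribute $\mathcal{O}(1)$. Beyond these, only alarm probes contribute, and each test has at most $2N$ rounds in alarm probes.

By \eqref{eq:round}, a short test in the epoch with index $\Lambda$ contributes $\mathcal{O}(N^2\beta^32^{-\Lambda})$. That epoch has at most $1/\beta$ short tests, so the total over all epochs is $\mathcal{O}(N^2)$.

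By \eqref{eq:round} and \eqref{eq:KM}, a long test starting at $t_0$ contributes $\mathcal{O}(AN^2/t_0)$. The next long test starts no earlier than $(1+\beta/2)^{2K}t_0\ge(1+1/A)t_0$. The long tests therefore contribute $\mathcal{O}(A^2N^2)$ in total.

Lemma~\ref{lem:norm} now gives $\sum_{t\ge2}\GAP(\pi^t)\le\Gamma$. The regret bound follows because the $t$-th term of the dynamic regret is at most $\GAP(\pi^t)$.
\end{proof}

\end{document}
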